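\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Total-Variation Convergence of Bivariate Heavy-Tailed INAR Processes to the Rough Heston Model: Sharp Rates and Option Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

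\begin{abstract}
Wang, Cui and Zhu proved that a nearly unstable bivariate INAR($\infty$) process with tail index $\alpha\in(1/2,1)$ converges in law to the rough Heston model. We upgrade this to convergence in total variation, for every $\alpha\in(0,1)$ and on observation grids that become finer with the scale $\tau$. For their kernel and dates at least $\Delta$ apart, the INAR increments and the rounded rough Heston increments are within total-variation distance $C\Delta^{-3}\tau^{-\min(\alpha,1-\alpha)}$. The power of $\tau$ is exact. A Sibuya kernel improves the rate to $\tau^{-\alpha}$, and no kernel in the class does better.
For pricing, we obtain a transform-error bound that decays exponentially in the frequency, a rate for the full call price without strip assumptions, and the leading term of the price error. The main tool is a smoothing estimate that is independent of the number of dates.
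\end{abstract}

\section{Introduction}

In the rough Heston model of \cite{ER19}, the discounted price and its variance solve
\[
dS_t=S_t\sqrt{V_t}\,dW_t,\qquad
V_t=V_0+\int_0^tK_\alpha(t-s)\big(\gamma(\theta-V_s)\,ds+\gamma\nu\sqrt{V_s}\,dB_s\big),
\]
where $K_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, $\alpha\in(1/2,1)$, and $W,B$ are Brownian motions with correlation $\rho$. The model is a scaling limit of nearly unstable Hawkes processes \cite{JR16,EFR18,ER19,HXZ}. For $\alpha\le1/2$ only the integrated variance survives, and one obtains the hyper-rough model of \cite{JuR20,AJ21}.

In discrete time, a univariate limit theorem for INAR($\infty$) processes is proved in \cite{CHWW}. Wang, Cui and Zhu \cite{WCZ} construct a bivariate process whose price and cumulative counts converge weakly to the rough Heston model. Under two analytic assumptions on the limit, they also bound the transform error by $\tau^{-\alpha}+\tau^{-(1-\alpha)}$ on bounded frequency windows and deduce convergence of call prices. They leave open the high-frequency bounds needed for a price rate. The recent paper \cite{WWZ} adds jumps and proves convergence of the spot variance and of European, Asian and barrier prices, without strip assumptions and without rates.

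Quantitative results are known for related approximations. A Wasserstein rate for light-tailed Hawkes processes is given in \cite{CMR}. For Markovian approximations of rough Heston, \cite{AJEE,BB} bound pricing errors by the $L^1$ error of the kernel. We know of no total-variation result for microstructural approximations of the model.

Our contributions are the following.
\begin{enumerate}
\item \textit{A total-variation scaling limit.} Theorem~\ref{thm:main} compares the INAR process and its limit at polynomially many dates, for all measurable events and all $\alpha\in(0,1)$. The two models can be coupled so that, after rounding, they coincide at all these dates with probability tending to one.
\item \textit{The exact rate and an optimal kernel.} The error at fixed dates has exact order $\tau^{-\alpha}+|c_\varphi|\tau^{-(1-\alpha)}$, where $c_\varphi$ is an explicit constant of the kernel. It is positive for the kernel of \cite{WCZ} and zero for the Sibuya kernel.
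\item \textit{Full call-price asymptotics.} Theorem~\ref{thm:price} answers the question of \cite{WCZ} on high-frequency bounds and price rates. For their model it also identifies the leading error term, which is nonzero outside a discrete set of strikes.
\end{enumerate}

We start from the cluster recursion of \cite{WCZ}, but read it in the convolution algebra of measures. The use of this algebra goes back to Le Cam \cite{LC}; see also \cite{Roos}. Upgrading weak estimates by means of smoothness is a known route to local limit theorems \cite{RR}, and measuring kernel errors in $L^1$ follows \cite{AJEE,BB}. The new ingredient is Proposition~\ref{prop:smooth}, proved by induction on the immigration intensity.

\section{From INAR($\infty$) Processes to the Rough Heston Model in Total Variation}

\subsection{The microscopic model}

\begin{definition}[Parameters]\label{def:model}
Fix $\alpha\in(0,1)$, $\beta>1$ and $\gamma,\mu,\xi_0,\theta>0$. Put $p_+=1/(1+\beta)$, $p_-=\beta/(1+\beta)$ and $\sigma=\sqrt{\gamma/\mu}$. Let $\varphi$ be a probability distribution on $\{1,2,\dots\}$ with
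\begin{equation}\label{eq:tail}
\bar\varphi_n:=\sum_{k>n}\varphi_k=\frac{n^{-\alpha}}{\Gamma(1-\alpha)}+O(n^{-1-\alpha}).
\end{equation}
For an integer $\tau$, set $\varepsilon=\gamma\tau^{-\alpha}$, $a=1-\varepsilon$, $\delta=\sigma\tau^{-\alpha}$, $\mu_\tau=\mu\tau^{\alpha-1}$ and
\[
\hat\mu_\tau(n)=\mu_\tau\big[1+\xi_0\big(\varepsilon^{-1}(1-s_n)-s_n\big)\big],\qquad s_n=a\sum_{k<n}\varphi_k .
\]
Given the past, $X_n^+$ and $X_n^-$ are independent Poisson variables with common mean
\[
\hat\mu_\tau(n)+a\sum_{k=1}^{n-1}\varphi_k\big(p_+X^+_{n-k}+p_-X^-_{n-k}\big).
\]
\end{definition}

Since $s_n\le a$, we have $\hat\mu_\tau(n)\ge\mu_\tau$. We fix a horizon $T$. Constants $c,C$ depend only on $T$, $\varphi$ and the parameters, and $\tau$ is always larger than such a constant. In particular $a\ge1/2$ and $\delta\le1$.

By \eqref{eq:tail}, the function $\chi(v)=\bar\varphi_{\lfloor v\rfloor}-v^{-\alpha}/\Gamma(1-\alpha)$ is integrable on $(0,\infty)$ and is $O(v^{-1-\alpha})$ at infinity. Define
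\[
c_\varphi=\int_0^\infty\chi(v)\,dv,\qquad
\varrho_\tau=\tau^{-\alpha}+|c_\varphi|\tau^{-(1-\alpha)},\qquad
\ell=\begin{cases}4&\text{if $\alpha>1/2$ and $c_\varphi=0$,}\\3&\text{otherwise.}\end{cases}
\]

\begin{remark}[Two kernels]\label{rem:kernels}
The model of \cite{WCZ} has $\alpha>1/2$ and no error term in \eqref{eq:tail} for $n\ge1$. Then $c_\varphi=1+\zeta(\alpha)/\Gamma(1-\alpha)$, a constant that appears in their upper bounds. It is positive for every $\alpha\in(0,1)$. Indeed, the formula $\Gamma(\alpha)\zeta(\alpha)=\int_0^\infty t^{\alpha-1}((e^t-1)^{-1}-t^{-1})\,dt$ gives
\[
\Gamma(\alpha)\Gamma(1-\alpha)\,c_\varphi=\int_0^\infty t^{\alpha-1}\Big(\frac1{e^t-1}-\frac1{t(1+t)}\Big)dt .
\]
The bracket has integral zero and changes sign once, from positive to negative, while $t^{\alpha-1}$ is strictly decreasing.

The Sibuya, or Gr\"unwald--Letnikov, kernel has $\bar\varphi_n=\prod_{k=1}^n(1-\alpha/k)$. It satisfies \eqref{eq:tail}, and
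$\sum_{k<n}\bar\varphi_k=\Gamma(n+1-\alpha)/(\Gamma(2-\alpha)\Gamma(n))=n^{1-\alpha}/\Gamma(2-\alpha)+o(1)$. Hence $c_\varphi=0$.
\end{remark}

\subsection{The total-variation limit}

Let $N^\pm_n=\sum_{k\le n}X_k^\pm$ and
\[
A^\tau_t=\delta\big(N^+_{\lfloor\tau t\rfloor}-N^-_{\lfloor\tau t\rfloor}\big),\qquad Y^\tau_t=\delta^2N^+_{\lfloor\tau t\rfloor}.
\]
The limit consists of a continuous nondecreasing process $Y$ and of $A=Z^+-Z^-$. Here $Z^\pm$ are orthogonal continuous local martingales starting at zero, $[Z^\pm]=Y$, and
\begin{equation}\label{eq:limit}
Y_t=\xi_0t+\int_0^tK_\alpha(t-s)\big[\gamma(s-Y_s)+\sigma M_s\big]ds,\qquad M=p_+Z^++p_-Z^- .
\end{equation}
A weak solution $(Y,M)$ exists for every $\alpha\in(0,1)$ by \cite[Section~2]{AJ21}, and $Z^\pm$ are obtained by adjoining an independent Brownian motion run with the clock $Y$. For $\alpha>1/2$, equation \eqref{eq:limit} is the integrated form of the limit equation of \cite{WCZ}. In that case $V=\theta\,dY/dt$ is the rough Heston variance, with $V_0=\theta\xi_0$, $\nu^2=\theta(p_+^2+p_-^2)/(\gamma\mu)$ and $\rho=(1-\beta)/\sqrt{2(1+\beta^2)}$.

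Take dates $0=t_0<t_1<\dots<t_J\le T$ in $\tau^{-1}\mathbb Z$, and let $\Delta=\min_j(t_j-t_{j-1})$. Let $O^\tau$ and $O$ be the vectors in $\R^{2J}$ of the increments of $(A^\tau,Y^\tau)$ and of $(A,Y)$ between these dates. The vector $O^\tau$ lies in the lattice $(\delta\mathbb Z\times\delta^2\mathbb Z)^J$, and it determines $N^+$ and $N^-$ at all the dates. Let $[O]$ be the lattice point nearest to $O$. Let $U$ be the uniform law on the lattice cell centered at the origin, and let $\widetilde O^\tau$ be $O^\tau$ plus an independent vector with law $U$.

\begin{theorem}[Sharp total-variation limit]\label{thm:main}
Under Definition~\ref{def:model}, for every choice of dates,
\begin{equation}\label{eq:main}
\TV(O^\tau,[O])\le\TV(\widetilde O^\tau,O)\le C\Delta^{-\ell}\varrho_\tau .
\end{equation}
Conversely, if $t_1=\lfloor\tau t\rfloor/\tau$ for a fixed $t\in(0,T]$, then $\liminf_{\tau\to\infty}\TV(O^\tau,[O])/\varrho_\tau>0$.
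\end{theorem}

\begin{proof} See Appendices~\ref{app:upper} and~\ref{app:lower}. \end{proof}

For the model of \cite{WCZ}, the exact order at fixed dates is therefore $\tau^{-(1-\alpha)}$, and the distance tends to zero on equally spaced grids of $[0,T]$ with $o(\tau^{(1-\alpha)/3})$ dates. With the Sibuya kernel the order is $\tau^{-\alpha}$, and $o(\tau^{\alpha/4})$ dates are allowed. We do not claim that the power of $\Delta$ is optimal.

\subsection{Consequences for the price process}

Following \cite{WCZ}, put $c_\tau=\sqrt{\theta/2}\,\delta$, $d_\tau=c_\tau-\log(2-e^{-c_\tau})$ and $b_\tau=d_\tau/c_\tau^2=1-c_\tau+O(c_\tau^2)$. The log-prices are
\[
P^\tau=\sqrt{\theta/2}\,A^\tau-\tfrac\theta2\,b_\tau Y^\tau,\qquad P=\sqrt{\theta/2}\,A-\tfrac\theta2\,Y .
\]
The identity $e^{c_\tau-d_\tau}+e^{-c_\tau}=2$ makes $e^{P^\tau}$ a martingale. Define $(\widetilde P^\tau_{t_j},\widetilde Y^\tau_{t_j})_{j\le J}$ by using the increments $\widetilde O^\tau$ in place of $O^\tau$. This changes each log-return by less than the tick $c_\tau$.

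\begin{corollary}[Price process]\label{cor:price}
We have
\[
\TV\big((\widetilde P^\tau_{t_j},\widetilde Y^\tau_{t_j})_{j\le J},\,(P_{t_j},Y_{t_j})_{j\le J}\big)\le C\Delta^{-\ell}\varrho_\tau .
\]
Moreover, for every $\alpha\in(0,1)$, $(P^\tau,Y^\tau)$ converges in law to $(P,Y)$ in the Skorokhod $J_1$ topology on $[0,T]$.
\end{corollary}

\begin{proof} See Appendix~\ref{app:cor}. \end{proof}

The first statement bounds the pricing error of every bounded measurable payoff monitored at the dates $t_j$, with no continuity assumption.

\section{Smoothing, Weak-Error Bounds and Call-Price Asymptotics}

\subsection{The transform recursion in the algebra of measures}

We identify a finite measure on $\R^{2J}$ with its transform $\int\exp\big(\sum_j(x_jA_j+y_jY_j)\big)$, a function of $(x,y)\in(\ii\R)^{2J}$. Products are convolutions, $\|\cdot\|$ is the total-variation norm, and multiplication by $x_j$ or $y_j$ is, up to sign, a partial derivative. An \emph{exponent} is a positive measure minus a constant that is at least its mass. Exponents form a convex cone. If $B$ is an exponent, then $e^B$ is a positive measure of mass $e^{B(0)}\le1$.

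An event of type $\pm$ in the block $(t_{j-1},t_j]$ shifts $O^\tau$ by the point mass
\[
z_{j,+}=e^{\delta x_j+\delta^2y_j},\qquad z_{j,-}=e^{-\delta x_j}.
\]
Let $m=\tau t_J$. For $0\le n<m$, let $j(n)$ be the block containing the time $(m-n)/\tau$. Let $G_n+2$ be the sum of the laws of the contributions to $O^\tau$ of the two clusters started at that time by one event of each type. An event of type $\pm$ has independent Poisson$(a\varphi_kp_\pm)$ numbers of children of each type at lag $k$. Hence, as in \cite[Section~3.2]{WCZ},
\begin{equation}\label{eq:rec}
G_n=F_{j(n)}(W_n),\qquad W_n=a\sum_{k=1}^n\varphi_kG_{n-k},\qquad F_j(W)=\sum_\pm z_{j,\pm}e^{p_\pm W}-2,
\end{equation}
and $O^\tau$ has law $e^{\Psi^\tau}$, where $\Psi^\tau=\sum_{n<m}\hat\mu_\tau(m-n)G_n$. These identities extend to entire functions of $(x,y)$. For exponents $W,W'$,
\begin{equation}\label{eq:L}
F_j(W)-F_j(W')=L\,(W-W'),\qquad L=\sum_\pm p_\pm z_{j,\pm}\int_0^1e^{p_\pm((1-s)W+sW')}ds,\qquad\|L\|\le1 .
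\end{equation}

\subsection{Smoothing and comparison of two scales}

\begin{definition}
A probability measure $\kappa$ is \emph{$r$-smooth} if, for all $j$,
\[
\|(z_{j,\pm}-1)\kappa\|\le r,\qquad\|(z_{j,+}+z_{j,-}-2)\kappa\|\le r^2 .
\]
It is \emph{$R$-regular} if $\|x_j\kappa\|\le R$ and $\|y_j\kappa\|\le R^2$ for all $j$.
\end{definition}

Both properties are preserved by convolution with a probability measure, and every probability measure is $2$-smooth. They are linked by the identity
\begin{equation}\label{eq:zz}
z_{j,+}z_{j,-}-1=(z_{j,+}-1)(z_{j,-}-1)+(z_{j,+}+z_{j,-}-2),\qquad z_{j,+}z_{j,-}=e^{\delta^2y_j}.
\end{equation}

\begin{proposition}[Dimension-free smoothing]\label{prop:smooth}
For $0<s\le1$, the law $e^{s\Psi^\tau}$ is $C\delta/(s\Delta)$-smooth, and $Ue^{s\Psi^\tau}$ is $C/(s\Delta)$-regular.
\end{proposition}

\begin{proof} See Appendix~\ref{app:smooth}. \end{proof}

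\begin{proposition}[Comparison of two scales]\label{prop:two}
Let $\tau'$ be a multiple of $\tau$ that exceeds a threshold depending on $\tau$, and use the same dates at both scales. If $R\ge1$, $\delta R\le1$ and $\kappa$ is $R$-regular, then
\[
\|(\Psi^\tau-\Psi^{\tau'})\kappa^8\|\le C(R+J)R^{\ell-1}\varrho_\tau .
\]
\end{proposition}

\begin{proof} See Appendix~\ref{app:two}. \end{proof}

\subsection{The fractional Riccati equation and the first-order term}

For $t_J-t\in(t_{j-1},t_j]$, set $Q_t(v)=y_j+\frac12(x_j+p_+v)^2+\frac12(-x_j+p_-v)^2$, and define
\begin{equation}\label{eq:ric}
h=K_\alpha*\big(\sigma Q(h)-\gamma h\big),\qquad
\Psi=\int_0^{t_J}\Big[\frac\gamma\sigma(1-\xi_0)h(t)+\xi_0Q_t(h(t))\Big]dt .
\end{equation}
For a single date $T$, the polynomial $Q$ does not depend on $t$, and we also define
\begin{equation}\label{eq:h1}
h_1=K_\alpha*\big((\sigma Q'(h)-\gamma)h_1\big)-K_\alpha*dh,\qquad
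\Psi_1=\int_0^T\Big[\frac\gamma\sigma(1-\xi_0)+\xi_0Q'(h)\Big]h_1\,dt .
\end{equation}

\begin{proposition}[Riccati comparison]\label{prop:ric}
There is a polydisc $\DD=\{|x_j|,|y_j|<\eta\}$, with $\eta$ independent of the dates, such that the following hold for $(x,y)\in\DD\cup(\ii\R)^{2J}$. Put $R=1+\max_j(|x_j|+|y_j|^{1/2})$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:ric} has a unique bounded solution $h$, which is continuous and of bounded variation. The function $e^\Psi$ is the transform of $O$, and $|\Psi^\tau-\Psi|\le C(R+J)R^{\ell-1}\varrho_\tau$ if $\delta R\le1$.
\item[(b)] Let $J=1$ and $t_1=\lfloor\tau T\rfloor/\tau$, and compute $\Psi$ with upper limit $T$. The bound in (a) remains true, also when $\Psi^\tau$ is evaluated at $(x,b_\tau y)$. If $\alpha>1/2$ and $c_\varphi\ne0$, then in both cases $\tau^{1-\alpha}(\Psi^\tau-\Psi)\to c_\varphi\Psi_1$.
\item[(c)] In the last situation, $\psi_1(z):=\Psi_1(\sqrt{\theta/2}\,z,-\theta z/2)$ is holomorphic near $z=0$ and is not identically zero there.
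\end{enumerate}
\end{proposition}

\begin{proof} See Appendix~\ref{app:ric}. \end{proof}

\subsection{Full call-price asymptotics}

Let $\Phi^\tau(z)=\E e^{zP^\tau_T}$ and $\phi(z)=\E e^{zP_T}$. Let $\mathsf F^\tau,\mathsf F$ be the distribution functions of $P_T^\tau,P_T$. Let $\mathsf C^\tau(K)=\E(S_0e^{P^\tau_T}-K)^+$ and $\mathsf C(K)=\E(S_0e^{P_T}-K)^+$.

\begin{theorem}[Price rate and leading term]\label{thm:price}
Under Definition~\ref{def:model}:
\begin{enumerate}
\item[(i)] $|\Phi^\tau(\ii\xi)-\phi(\ii\xi)|\le C\varrho_\tau|\xi|e^{-c|\xi|}$ for $|\xi|\le c\tau^\alpha$.
\item[(ii)] $\|\mathsf F^\tau-\mathsf F\|_\infty\le C\varrho_\tau$, and $|\mathsf C^\tau(K)-\mathsf C(K)|\le CK\varrho_\tau$ for all $K>0$.
\item[(iii)] Suppose $\alpha>1/2$ and $c_\varphi\ne0$, as in \cite{WCZ}. Put
\[
\mathsf F_1(u)=\frac1{2\pi}\int_\R\frac{e^{-\ii\xi u}}{-\ii\xi}\,\phi(\ii\xi)\psi_1(\ii\xi)\,d\xi,\qquad
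\mathsf C_1(K)=\int_0^K\mathsf F_1\big(\log(v/S_0)\big)\,dv .
\]
Then $\tau^{1-\alpha}(\mathsf F^\tau-\mathsf F)\to c_\varphi\mathsf F_1$ uniformly, and, uniformly for bounded $K$,
\[
\mathsf C^\tau(K)=\mathsf C(K)+c_\varphi\mathsf C_1(K)\,\tau^{-(1-\alpha)}+o(\tau^{-(1-\alpha)}).
\]
The function $\mathsf C_1$ is real analytic on $(0,\infty)$ and has only isolated zeros.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix~\ref{app:price}. \end{proof}

\section{Conclusion}

The bivariate INAR($\infty$) process approximates the rough Heston model in total variation at polynomially many dates, in both the rough and the hyper-rough regime. The slow rate $\tau^{-(1-\alpha)}$ of \cite{WCZ} is the true error of their model, both for distributions and for call prices. It is caused by a single constant of the kernel. Replacing the kernel by the Sibuya law removes it and leaves the rate $\tau^{-\alpha}$, which is optimal in total variation within the class.

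We have not determined the optimal dependence on $\Delta$, and hence the finest grid on which the two models remain asymptotically indistinguishable. When $c_\varphi=0$ or $\alpha\le1/2$, our lower bound concerns total variation only, and not individual call prices.

\appendix

\section{Proofs for the Smoothing Estimate}

\subsection{Critical clusters in a single block}

Consider the Galton--Watson tree in which an individual of type $\pm$ has independent Poisson$(p_\pm)$ numbers of children of each type. It is critical, hence finite. Let $E_j+2$ be the sum, over the two types of ancestor, of the laws of the total contribution when every individual is counted in block $j$. Then $E_j$ is an exponent and $E_j=F_j(E_j)$.

\begin{lemma}\label{lem:forest}
There is $C_0$ such that, for all $w>0$,
\[
\|(z_{j,\pm}-1)e^{wE_j}\|\le C_0/w,\qquad\|(z_{j,+}+z_{j,-}-2)e^{wE_j}\|\le(C_0/w)^2 .
\]
\end{lemma}

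\begin{proof}
Drop the index $j$. Lagrange inversion in $E=F(E)$ gives the two-type form of the total progeny formula \cite{Dw}: the coefficient of $z_+^{i_+}z_-^{i_-}$ in $e^{wE}$ is
\[
\pi_w(i_+,i_-)=\frac w\Lambda\,\frac{e^{-2\Lambda}\Lambda^{i_++i_-}}{i_+!\,i_-!},\qquad\Lambda=w+p_+i_++p_-i_- .
\]
Let $(I_+,I_-)$ have law $\pi_w$. We have
\begin{equation}\label{eq:shift}
\pi_{w+p_+}(i_+-1,i_-)=\frac{w+p_+}w\,\frac{i_+}\Lambda\,\pi_w(i_+,i_-),
\end{equation}
and symmetrically for the other type. Applying this once or twice and summing,
\[
\E\frac{I_\pm}\Lambda=\frac w{w+p_\pm},\qquad\E\frac{I_\pm(I_\pm-1)}{\Lambda^2}=\frac w{w+2p_\pm}.
\]
The definition of $\Lambda$ then gives $w\,\E\Lambda^{-1}=\sum_\pm p_\pm^2/(w+p_\pm)\le1/w$. Since $I_\pm\le\Lambda/p_\pm$,
\[
\E\Big(\frac{I_\pm}\Lambda-1\Big)^2=\frac{2p_\pm^2}{(w+p_\pm)(w+2p_\pm)}+\E\frac{I_\pm}{\Lambda^2}\le\frac C{w^2}.
\]
Now $\partial_w\log\pi_w=w^{-1}-\Lambda^{-1}+\sum_\pm(i_\pm/\Lambda-1)$, so $\|Ee^{wE}\|\le C/w$. It follows that $\|(e^{p_\pm E}-1)e^{wE}\|\le C/w$. By \eqref{eq:shift}, also $\|(z_\pm e^{p_\pm E}-1)e^{wE}\|\le C/w$. These two bounds give the first claim.

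For the second, rewrite $E=F(E)$ as
\[
z_++z_--2=-\sum_\pm\Big[(z_\pm-1)(e^{p_\pm E}-1)+p_\pm^2E^2\int_0^1(1-s)e^{sp_\pm E}ds\Big],
\]
and apply one factor $e^{wE/2}$ to each of the two first-order factors in every term.
\end{proof}

\subsection{Localization of clusters}

\begin{lemma}\label{lem:local}
Let $\kappa$ be $r$-smooth.
\begin{enumerate}
\item[(a)] $\|G_n\kappa\|\le14r$ and $\|E_j\kappa\|\le14r$ for all $n$ and $j$.
\item[(b)] If $n$ is the $l$-th smallest index with $j(n)=j$, then $\|(G_n-E_j)\kappa\|\le C_1\sqrt{rl^{-\alpha}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in(0,1]$, let $\vartheta=(2-b)/(e^{-p_+b}+e^{-p_-b})\in(0,1)$. A superscript $b$ means that each cluster is weighted by $\vartheta^{\text{size}}$. This replaces $z_{j,\pm}$ by $\vartheta z_{j,\pm}$ in \eqref{eq:rec}. The total mass of $E_j^b$ is the unique nonpositive solution of $u=\vartheta\sum_\pm e^{p_\pm u}-2$, namely $-b$. An INAR cluster is a subtree of the critical tree, obtained by thinning and by discarding late births. Therefore
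\begin{equation}\label{eq:tilt}
\|E_j-E_j^b\|=b,\qquad\|G_n-G_n^b\|\le b .
\end{equation}
If $W'$ in \eqref{eq:L} has total mass $-b$, the corresponding factor for $F_j^b$ satisfies
\begin{equation}\label{eq:contract}
\|L\|\le\sum_\pm p_\pm\int_0^1e^{-sp_\pm b}ds\le1-\frac b3\sum_\pm p_\pm^2\le1-\frac b6 .
\end{equation}

(a) The claim is trivial for $r>1$, so assume $r\le1$ and take $b=r$. The definition of $\vartheta$ gives $F_j^b(-b)+b=\vartheta\sum_\pm(z_{j,\pm}-1)e^{-p_\pm b}$. Hence $\|(F_j^b(-b)+b)\kappa\|\le r^2+rb=2r^2$. By \eqref{eq:contract} with $W'=-b$,
\[
\|(G_n^b+b)\kappa\|\le(1-r/6)\|(W_n^b+b)\kappa\|+2r^2 .
\]
The measure $W_n^b+b$ is a convex combination of the constant $b$ and the measures $G_i^b+b$, $i<n$. By induction, $\|(G_n^b+b)\kappa\|\le12r$, and \eqref{eq:tilt} gives the bound for $G_n$. The same inequality, with $E_j^b$ on both sides, gives the bound for $E_j$.

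(b) If $r\le l^{-\alpha}$, use (a). If $rl^{-\alpha}\ge1$, use $\|G_n-E_j\|\le4$. Otherwise take $b=\sqrt{rl^{-\alpha}}\le\min(r,1)$. Set $G_i^b=0$ for $i<0$ and $u_i=\|(G_i^b-E_j^b)\kappa\|$. By (a) and \eqref{eq:tilt}, $u_i\le30r$ for all $i$. For $i$ in block $j$, \eqref{eq:contract} with $W'=E_j^b$ gives
\[
u_i\le(1-b/6)\sum_{k\ge1}\varphi_ku_{i-k}+30r\varepsilon .
\]
Let $\Sigma_k$ be a random walk with step law $\varphi$, and let $N=\min\{k:\Sigma_k\ge l\}$. Iterating until the walk leaves the block yields
\[
u_n\le30r\big(\E(1-b/6)^N+6\varepsilon/b\big).
\]
By \eqref{eq:tail}, $\PP(N\le k)\le k\,\E[\Sigma_1\wedge l]/l\le Ckl^{-\alpha}$. Taking $k$ geometric with mean $6/b$ gives $\E(1-b/6)^N\le Cl^{-\alpha}/b$. Also $\varepsilon\le Cl^{-\alpha}$, because $l\le\tau T$. Thus $u_n\le Crl^{-\alpha}/b=Cb$, and \eqref{eq:tilt} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

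Let $l_*=\tau\Delta$ and $w=\mu_\tau l_*=\mu\tau^\alpha\Delta$, so that $1/w=C\delta/\Delta$. Put $r(s)=4C_0/(sw)$. We show that $e^{s\Psi^\tau}$ is $r(s)$-smooth for all $s\le s_0$, where $s_0$ is a constant. This is trivially true when $r(s)\ge2$. It therefore suffices to pass from $s/4$ to $s$.

Write $r=r(s)$, and assume that $\kappa=e^{s\Psi^\tau/4}$ is $4r$-smooth. Fix $j$, and let $B=\mu_\tau\sum G_n$, summed over the $l_*$ smallest indices in block $j$. Since $\hat\mu_\tau\ge\mu_\tau$, the difference $\Psi^\tau-B$ is an exponent. Summing Lemma~\ref{lem:local}(b) over $l\le l_*$ gives
\[
\frac s2\|(B-wE_j)\kappa\|\le2C_1sw\sqrt{rl_*^{-\alpha}}=4C_1\sqrt{C_0s\mu\Delta^{1-\alpha}}\le\frac1{32}
\]
for $s\le s_0$, with $s_0$ depending only on $T$ and the model. Now use
\[
e^{s\Psi^\tau}=e^{sB/2}\,e^{s(\Psi^\tau-B)/2}\,\kappa^2,\qquad
e^{sB/2}=e^{swE_j/2}+\frac s2(B-wE_j)\int_0^1e^{s(vB+(1-v)wE_j)/2}dv .
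\]
Let $\nabla$ be $z_{j,\pm}-1$, with $i=1$, or $z_{j,+}+z_{j,-}-2$, with $i=2$. In the term containing the integral, apply one factor $\kappa$ to $\nabla$ and the other to $B-wE_j$. By Lemma~\ref{lem:forest},
\[
\|\nabla e^{s\Psi^\tau}\|\le(r/2)^i+(4r)^i/32\le r^i .
\]
This closes the induction. For $s_0<s\le1$, convolve $e^{s_0\Psi^\tau}$ with $e^{(s-s_0)\Psi^\tau}$.

Finally, $x_jU$ and $y_jU$ equal probability measures multiplied by $\delta^{-1}(1-z_{j,-})$ and $\delta^{-2}(z_{j,+}z_{j,-}-1)$, respectively. Regularity follows from \eqref{eq:zz} and $e^{s\Psi^\tau}=(e^{s\Psi^\tau/2})^2$. \qed

\section{Proofs for the Weak-Error Estimates}

\subsection{Proof of Proposition~\ref{prop:two}}\label{app:two}

Put $|f|_i=\|f\kappa^{2i}\|$. Then $|fg|_{i+l}\le|f|_i|g|_l$, $|fg|_i\le\|f\|\,|g|_i$ and $|f|_{i+1}\le|f|_i$. Also $|x_j|_1\le R$ and $|y_j|_1\le R^2$. Regularity gives $\|(z_{j,\pm}-1)\kappa\|\le2\delta R$ and $\|(z_{j,+}z_{j,-}-1)\kappa\|\le\delta^2R^2$. By \eqref{eq:zz}, $\kappa^2$ is $2\delta R$-smooth. Primes mark objects at scale $\tau'$, and Steps 1 and 2 hold at both scales. Unmarked integrals are over $[0,t_J)$.

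\medskip\noindent\textit{Step 1: rescaling.}
Define step functions, equal to zero for $t<0$, by
\[
H(t)=\delta^{-1}G_{\lfloor\tau t\rfloor},\qquad q(t)=\delta^{-2}(G-W)_{\lfloor\tau t\rfloor}.
\]
Let $\cP f=\sum_k\varphi_kf(\cdot-k/\tau)$ and $\cD f=\tau^\alpha(f-\cP f)$. Lemma~\ref{lem:local}(a) gives $|H|_1\le28R$.

Let $V$ be an exponent with $|V|_1\le28R$. Then $F_j(\delta V)=\sum_\pm(e^{B_\pm}-1)$, where $B_+=\delta(x_j+p_+V)+\delta^2y_j$ and $B_-=\delta(-x_j+p_-V)$. We have $|B_\pm|_1\le C\delta R$ and $\|e^{sB_\pm}\|\le1$ for $s\ge0$. Taylor's formula with integral remainder gives, for $t_J-t$ in block $j$,
\begin{equation}\label{eq:taylor}
|F_j(\delta V)-\delta V|_2\le C\delta^2R^2,\qquad
|F_j(\delta V)-\delta V-\delta^2Q_t(V)|_3\le C\delta^3R^3 .
\end{equation}
Take $V=a\cP H=H-\delta q$. Since $|Q_t(V)-Q_t(H)|_3\le CR\,|\delta q|_2$, we obtain
\begin{equation}\label{eq:H}
a\cD H+\gamma H=\sigma q,\qquad|q|_2\le CR^2,\qquad|q-Q_t(H)|_3\le C\delta R^3 .
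\end{equation}
Since $\sum_ns_{m-n}G_n=\sum_nW_n$, the definition of $\hat\mu_\tau$ gives
\begin{equation}\label{eq:Psi}
\Psi^\tau=\int\Big[\frac\gamma\sigma(1-\xi_0)H+\xi_0(1+\varepsilon)q\Big]dt .
\end{equation}

\medskip\noindent\textit{Step 2: variation in time.}
Let $g_n=G_n-G_{n-1}$, with $G_{-1}=0$. By \eqref{eq:L},
\[
g_n=L_n\,a\sum_{k=1}^n\varphi_kg_{n-k}+\Theta_n,
\]
where $\Theta_0=G_0$ and $\Theta_n=F_{j(n)}(W_{n-1})-F_{j(n-1)}(W_{n-1})$. At most $J$ of the $\Theta_n$ are nonzero, and $|\Theta_n|_2\le C\delta^2R^2$ by \eqref{eq:taylor}. Summing over $n$ gives $\varepsilon\sum|g_n|_2\le CJ\delta^2R^2$. The increments of $G-W$ are $(L_n-1)a\sum_k\varphi_kg_{n-k}+\Theta_n$, and $|L_n-1|_1\le C\delta R$. Write $\operatorname{Var}_i$ for the sum of the $|\cdot|_i$-norms of all jumps, including the one at zero. Using \eqref{eq:H}, we conclude that
\begin{equation}\label{eq:var}
\operatorname{Var}_2H\le CJR^2,\qquad\operatorname{Var}_3(\cD H)\le CJR^3 .
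\end{equation}

\medskip\noindent\textit{Step 3: the kernel defect.}
Let $\cR=(\cD-\cD')H'$. We claim that
\begin{equation}\label{eq:defect}
\int|\cR|_3\le CJR^{\ell-1}\varrho_\tau .
\end{equation}
For right-continuous $f$ of bounded variation vanishing on $(-\infty,0)$, we have $\cD f=k_\tau*df$, where
\[
k_\tau(u)=\tau^\alpha\bar\varphi_{\lfloor\tau u\rfloor}=K_{1-\alpha}(u)+\tau^\alpha\chi(\tau u).
\]
Thus $\|k_\tau-k_{\tau'}\|_{L^1}\le C\tau^{\alpha-1}$, and \eqref{eq:var} gives $\int|\cR|_3\le CJR^2\tau^{\alpha-1}$. This proves \eqref{eq:defect} when $\ell=3$.

Now suppose $c_\varphi=0$. Let $u'(t)=(\tau')^{-\alpha}\sum_{k\ge0}\PP(\Sigma_k\le\tau't)$, so that $\cD'u'=\mathbf 1_{[0,\infty)}$. Then $H'=u'*d(\cD'H')$, and hence
\[
\cR=(\cD u'-1)*d(\cD'H').
\]
The renewal theorem with infinite mean \cite[XIV.3]{Fe} gives $u'(t)\to t^\alpha/\Gamma(1+\alpha)$ locally uniformly as $\tau'\to\infty$. Since $K_{1-\alpha}*K_\alpha=1$ and $\int\chi=0$, the function $\cD u'-1$ converges uniformly on $[0,T]$ to
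\[
k_\tau*K_\alpha(t)-1=\tau^{\alpha-1}\int_0^\infty\chi(v)\big(K_\alpha(t-v/\tau)-K_\alpha(t)\big)dv ,
\]
where $K_\alpha=0$ on the negative half-line. The $L^1[0,T]$ norm of this limit is at most
\[
C\tau^{\alpha-1}\int_0^\infty|\chi(v)|\min\big(1,(v/\tau)^\alpha\big)dv\le C\tau^{-1}\log\tau\le C\tau^{-\alpha}.
\]
Together with \eqref{eq:var}, this proves \eqref{eq:defect} for $\ell=4$ and large $\tau'$.

\medskip\noindent\textit{Step 4: the residual.}
Put $V=a\cP H'$. By \eqref{eq:H} at scale $\tau'$,
\begin{equation}\label{eq:E}
\delta^{-1}(H'-V)=q'+\mathcal E,\qquad\sigma\mathcal E=a\cR+(a-a')\cD'H',\qquad|\mathcal E|_3\le C(|\cR|_3+\delta R^2).
\end{equation}
Hence $|Q_t(H')-Q_t(V)|_4\le C\delta R(R^2+|\mathcal E|_3)$. Let $\mathcal N=\delta^{-2}(\delta H'-F_j(\delta V))$, where $j$ is the block containing $t_J-t$. Combining \eqref{eq:taylor}, \eqref{eq:H}, \eqref{eq:E} and $\delta R\le1$, we get
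\[
|\mathcal N|_4\le C(|\cR|_3+\delta R^3).
\]

\medskip\noindent\textit{Step 5: stability.}
Let $e=H-H'$. Since $\delta H=F_j(\delta a\cP H)$, formula \eqref{eq:L} gives $|e|_4\le a\cP|e|_4+\delta|\mathcal N|_4$. For any $f$ vanishing on $(-\infty,0)$,
\[
\int(f-a\cP f)=\int\omega f,\qquad\omega(t)=\varepsilon+a\bar\varphi_{\lfloor\tau(t_J-t)\rfloor}\ge\varepsilon .
\]
Therefore $\int\omega|e|_4\le\delta\int|\mathcal N|_4$, and in particular $\int|e|_4\le C\int|\mathcal N|_4$. By \eqref{eq:E}, $q-q'=\delta^{-1}(e-a\cP e)+\mathcal E$, so
\[
\Big|\int(q-q')\Big|_4\le\int|\mathcal N|_4+\int|\mathcal E|_3 .
\]
Insert these bounds in \eqref{eq:Psi}; the terms $\varepsilon q$ and $\varepsilon'q'$ contribute at most $C\delta R^2$. We obtain $|\Psi^\tau-\Psi^{\tau'}|_4\le C(\delta R^3+\int|\cR|_3)$, and \eqref{eq:defect} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:ric}}\label{app:ric}

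\noindent\textit{Step 1: pointwise estimates.}
At an imaginary point $(x,y)$ we have $|f(x,y)|\le\|f\|$. The proofs of Lemma~\ref{lem:local}(a) and Proposition~\ref{prop:two} therefore apply with $\|f\kappa\|$ and all the $|f|_i$ replaced by $|f(x,y)|$.

Now let $|x_j|,|y_j|\le\eta_0^2$, where $\eta_0$ is a small constant. If $|a\cP H(t)|\le a\eta_0$, then Taylor's formula gives $|H(t)|\le a\eta_0+C\delta\eta_0^2\le\eta_0$. By induction, $|H|\le\eta_0$. Consequently the exponentials in the Taylor remainders are bounded, and
\[
a|L|\le(1-\varepsilon)e^{3\delta\eta_0}\le1-\varepsilon/2 .
\]
So Appendix~\ref{app:two} applies here too, with $a$ replaced by $1-\varepsilon/2$ in the inequalities of Steps 2 and 5. This costs a factor of two. In both cases, \eqref{eq:H} and \eqref{eq:var} hold pointwise, and $|\Psi^\tau-\Psi^{\tau'}|\le C(R+J)R^{\ell-1}\varrho_\tau$ for large $\tau'$.

\medskip\noindent\textit{Step 2: the limit equation.}
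By \eqref{eq:var} and Helly's theorem, every sequence $\tau'\to\infty$ has a subsequence along which $H'$ converges boundedly to a function $h$ of bounded variation. Integrating \eqref{eq:H} gives $a'k_{\tau'}*H'=1*(\sigma q'-\gamma H')$. In the limit, $K_{1-\alpha}*h=1*(\sigma Q(h)-\gamma h)$. Convolving with $K_\alpha$ and differentiating gives \eqref{eq:ric} almost everywhere, and we take the continuous version of $h$. Bounded solutions are unique by Gronwall's lemma. Hence $H'\to h$ in $L^1$ and, by \eqref{eq:Psi}, $\Psi^{\tau'}\to\Psi$. This proves the bound in (a).

\medskip\noindent\textit{Step 3: identification of the law.}
We use the exponential martingale argument of \cite{ALP,AJ21}. Let $t=t_J$ and $X_s=\gamma(s-Y_s)+\sigma M_s$. For bounded Borel $f$, equation \eqref{eq:limit} gives
\[
\int_0^tf(t-s)\,dY_s=\xi_0\int_0^tf+\int_0^t(K_\alpha*f)(t-s)\,dX_s .
\]
This is integration by parts when $f$ is the indicator of an interval, and it extends by a monotone class argument. Take $(x,y)$ real and small, and $f=Q(h)-\gamma h/\sigma$. We obtain
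\[
\int_0^tQ_{t-s}(h(t-s))\,dY_s=\Psi+\int_0^th(t-s)\,dM_s .
\]
Let $d\widehat M_s=\sum_\pm(\pm x_j+p_\pm h(t-s))\,dZ_s^\pm$ for $s$ in block $j$. The last identity says that
\[
\exp\big((x,y)\cdot O\big)=e^\Psi\exp\big(\widehat M_t-\tfrac12[\widehat M]_t\big).
\]
Taking $x=0$ and equal $y_j>0$, the supermartingale inequality shows that $Y_t$ has an exponential moment. After decreasing $\eta_0$, Novikov's criterion therefore applies, and $e^\Psi$ is the moment generating function of $O$ near zero. We choose $\DD$ accordingly.

In particular, the law of $(A,Y)$ is unique, and $O^{\tau'}\to O$ in law. By Step 2, $e^\Psi$ is then also the characteristic function of $O$. This proves (a).

\medskip\noindent\textit{Step 4: a single date.}
When $J=1$, the functions $H$ and $h$ do not depend on the date. We may consider them on $[0,T+1]$, and Step 2 applies along all $\tau\to\infty$. Moving the upper limit in \eqref{eq:ric} from $t_1$ to $T$ costs $CR^2/\tau$. Replacing $y$ by $b_\tau y$ at scale $\tau$ changes $Q$ by $O(\delta R^2)$, so \eqref{eq:taylor} remains true with the original $Q$. This proves the first part of (b).

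Let $\alpha>1/2$, $f(v)=\sigma Q(v)-\gamma v$ and $\chi_\tau=\tau\chi(\tau\,\cdot)$. By \eqref{eq:H},
\[
K_{1-\alpha}*dH+\tau^{\alpha-1}\chi_\tau*dH=f(H)+O(\tau^{-\alpha}).
\]
Convolve with $K_\alpha$ and subtract \eqref{eq:ric}. For $e_\tau=\tau^{1-\alpha}(H-h)$ this gives
\[
e_\tau=K_\alpha*\big(f'(\tfrac{H+h}2)\,e_\tau\big)-K_\alpha*\chi_\tau*dH+O(\tau^{1-2\alpha}).
\]
In $L^1[0,T]$ we have $K_\alpha*\chi_\tau\to c_\varphi K_\alpha$ and $K_\alpha*dH\to K_\alpha*dh$. For the second limit, approximate $K_\alpha$ in $L^1$ by $C^1$ functions vanishing at zero, and use \eqref{eq:var} and $H\to h$.

The coefficient $f'(\frac{H+h}2)$ converges boundedly in measure to $f'(h)$. In $L^1(e^{-\lambda t}dt)$ with $\lambda$ large, the linear operators on the right are thus uniform contractions that converge strongly. Hence $e_\tau\to c_\varphi h_1$ in $L^1[0,T]$. Now \eqref{eq:H} and \eqref{eq:Psi} complete the proof of (b).

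\medskip\noindent\textit{Step 5: nonvanishing.}
By (b) and Vitali's theorem, $\Psi_1$ is holomorphic on $\DD$. Let $g(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\gamma t^\alpha)$ be the Mittag--Leffler resolvent, so that $g=K_\alpha-\gamma K_\alpha*g$, $g>0$ and $\int_0^\infty g=1/\gamma$. Then $h=\sigma g*Q(h)$, and
\[
dh=\sigma Q(0)\,g\,dt+\sigma g*(Q'(h)\,dh),\qquad h_1=\sigma g*(Q'(h)h_1)-g*dh .
\]
Take $(x,y)=(\sqrt{\theta/2}\,z,-\theta z/2)$ with real $z\to0$. Here $Q(0)=\theta(z^2-z)/2$ and $Q'(v)=(p_+-p_-)x+(p_+^2+p_-^2)v$. As $|h|\le\eta_0$ is small, the equation for $h$ gives $h=O(z)$ uniformly, so $Q'(h)=O(z)$. Therefore $dh/z\to-\frac{\sigma\theta}2g\,dt$ in variation, and $h_1/z\to\frac{\sigma\theta}2\,g*g$ in $L^1$. If $\xi_0\ne1$, then
\[
\frac{\psi_1(z)}z\to\frac{\gamma\theta}2(1-\xi_0)\int_0^Tg*g\ne0 .
\]
If $\xi_0=1$, then, since $p_+<p_-$,
\[
\frac{\psi_1(z)}{z^2}\to\frac{\sigma\theta}2\int_0^T\Big[(p_+-p_-)\sqrt{\frac\theta2}-(p_+^2+p_-^2)\frac{\sigma\theta}2\int_0^tg\Big](g*g)(t)\,dt<0 .
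\]
This proves (c). \qed

\section{Proofs of the Main Results}

\subsection{Upper bound in Theorem~\ref{thm:main}}\label{app:upper}

The first inequality in \eqref{eq:main} holds because $[\widetilde O^\tau]=O^\tau$. For the second, let $\tau'$ be a large multiple of $\tau$, and write $\pi=e^{\Psi^\tau}$, $\pi'=e^{\Psi^{\tau'}}$. By Proposition~\ref{prop:smooth}, there is $R=C/\Delta\ge1$ such that $\kappa=Ue^{\Psi^\tau/16}$ and $\kappa'=U'e^{\Psi^{\tau'}/16}$ are $R$-regular. If $\delta R>1$, then \eqref{eq:main} is trivial, so assume $\delta R\le1$. We have
\[
(UU')^8(\pi-\pi')=(\Psi^\tau-\Psi^{\tau'})\int_0^1(UU')^8e^{s\Psi^\tau+(1-s)\Psi^{\tau'}}ds .
\]
The integrand is a probability measure times $\kappa^8$ if $s\ge1/2$, and a probability measure times $(\kappa')^8$ if $s<1/2$. Since $J\le T/\Delta$, Proposition~\ref{prop:two} gives
\[
\|(UU')^8(\pi-\pi')\|\le C\Delta^{-\ell}\varrho_\tau .
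\]
The laws $U\pi$ and $U'\pi'$ are $R$-regular. Translating either by a vector in a bounded multiple of the cell changes it by at most $CJ(\delta R+\delta^2R^2)\le C\Delta^{-2}\tau^{-\alpha}$. We may therefore remove the extra factors $U$ and $U'$, and obtain
\[
\|U\pi-U'\pi'\|\le C\Delta^{-\ell}\varrho_\tau .
\]
As $\tau'\to\infty$, $U'\pi'$ converges weakly to the law of $O$, by Step 3 of Appendix~\ref{app:ric}. The norm is weakly lower semicontinuous, which proves \eqref{eq:main}. The same limit shows that the law of $O$ is $C/\Delta$-regular. \qed

\subsection{Lower bound in Theorem~\ref{thm:main}}\label{app:lower}

Projecting onto the first block, we may take $J=1$ and $t=T$. Suppose that $\TV(O^\tau,[O])=o(\varrho_\tau)$ along a subsequence.

Rounding changes the first coordinate $A$ of $O$ by $\delta s(A/\delta)$, where $s$ is periodic with mean zero. It changes the second coordinate by at most $\delta^2$. The law of $O$ is $C$-regular, so an integration by parts gives $\E[e^{(x,y)\cdot O}s(A/\delta)]=O(\delta)$ at each imaginary $(x,y)$. The characteristic functions of $[O]$ and $O$ thus differ by $O(\delta^2)$.

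It follows that $(\Psi^\tau-\Psi)/\varrho_\tau\to0$ at the imaginary points of $\DD$. By Proposition~\ref{prop:ric}, these functions are holomorphic and uniformly bounded on $\DD$. By Montel's theorem and the identity theorem, they tend to zero on all of $\DD$. If $\alpha>1/2$ and $c_\varphi\ne0$, this contradicts Proposition~\ref{prop:ric}(b) and (c).

In the remaining cases $\varrho_\tau\le C\delta$. Fix a small real $x>0$ and put
\[
y_\tau=\delta^{-2}\big(\log(2-e^{-\delta x})-\delta x\big)=-x^2+\delta x^3+O(\delta^2).
\]
At $(x,y_\tau)$ we have $z_++z_-=2$, so \eqref{eq:rec} gives $G_n=0$ for all $n$, and $\Psi^\tau(x,y_\tau)=0$. At $(x,-x^2)$ we have $h=0$ and $\Psi=0$. Hence
\[
\delta^{-1}(\Psi^\tau-\Psi)(x,-x^2)\to-x^3\,\partial_y\Psi(x,-x^2)=-x^3\,\E\big[Y_Te^{xA_T-x^2Y_T}\big]<0 .
\]
This is again a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:price}}\label{app:cor}

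Write $P^\tau=\sqrt{\theta/2}\,(A^\tau-\lambda Y^\tau)-\frac\theta2Y^\tau$, where $\lambda=\sqrt{\theta/2}\,(b_\tau-1)=O(\delta)$. By Theorem~\ref{thm:main}, it suffices to bound the distance between the laws of $(A-\lambda Y,Y)$ and $(A,Y)$ by $C|\lambda|$.

The local martingale $M^\perp=p_-Z^+-p_+Z^-$ satisfies $[M^\perp,M]=0$ and $[M^\perp,A]=Y$. Let $D=\exp(\lambda M_T^\perp-\frac12\lambda^2[M^\perp]_T)$. Since $Y_T$ has an exponential moment, $\E D=1$ and $\E(D-1)^2\le C\lambda^2$. By Girsanov's theorem, $(Y,\,Z^+-\lambda p_-Y,\,Z^-+\lambda p_+Y)$ solves \eqref{eq:limit} under $D\cdot\PP$. By uniqueness, $(A-\lambda Y,Y)$ has under $D\cdot\PP$ the original law of $(A,Y)$. This gives the required bound.

Theorem~\ref{thm:main} implies convergence of finite-dimensional distributions. The processes $Y^\tau$ are nondecreasing with a continuous limit, so they are $C$-tight. The processes $A^\tau$ are martingales, and $\E(A^\tau_T)^2=2\E Y^\tau_T\le C$ because $\Psi^\tau$ is bounded on $\DD$. By \cite[Proposition~1.2]{Ald}, martingales with uniformly integrable marginals whose finite-dimensional laws converge to those of a continuous process converge in the $J_1$ topology. The second claim follows. \qed

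\subsection{Proof of Theorem~\ref{thm:price}}\label{app:price}

\noindent\textit{Step 1: high frequencies.}
Take $J=1$ and imaginary $(x,y)$ with $0<\delta|x|\le\pi$. Then $|z_--1|\ge2\delta|x|/\pi$. Proposition~\ref{prop:smooth} with $s=1/n$ gives $|e^{\Psi^\tau}|\le(Cn/|x|)^n$ for every $n\ge1$. Optimizing over $n$, and then letting $\tau\to\infty$, we get
\begin{equation}\label{eq:decay}
|\Phi^\tau(\ii\xi)|\le Ce^{-c|\xi|}\quad(|\xi|\le c\tau^\alpha),\qquad|\phi(\ii\xi)|\le Ce^{-c|\xi|}\quad(\xi\in\R).
\end{equation}
By Proposition~\ref{prop:ric}(b), the exponents of $\Phi^\tau(\ii\xi)$ and $\phi(\ii\xi)$ differ by at most $C\varrho_\tau(1+|\xi|)^4$ for $|\xi|\le c\tau^\alpha$. Near $\xi=0$, the Schwarz lemma improves this to $C\varrho_\tau|\xi|$. Since $|e^u-e^v|\le|u-v|\max(|e^u|,|e^v|)$, part (i) follows.

\medskip\noindent\textit{Step 2: distribution functions.}
Let $\Xi$ be an independent random variable with finite mean whose characteristic function $\widehat\Xi$ is supported in $[-c,c]$. Let $\mathsf F_*^\tau$ and $\mathsf F_*$ be the distribution functions of $P_T^\tau+\tau^{-\alpha}\Xi$ and $P_T+\tau^{-\alpha}\Xi$. By \eqref{eq:decay}, both have densities bounded by $C$. Hence $P_T^\tau$ and $P_T$ give mass at most $C\tau^{-\alpha}$ to each interval of length $\tau^{-\alpha}$, and
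\[
\|\mathsf F^\tau-\mathsf F_*^\tau\|_\infty+\|\mathsf F-\mathsf F_*\|_\infty\le C\tau^{-\alpha}\,\E(1+|\Xi|).
\]
Fourier inversion gives
\[
\mathsf F_*^\tau(u)-\mathsf F_*(u)=\frac1{2\pi}\int_\R\frac{e^{-\ii\xi u}}{-\ii\xi}\big(\Phi^\tau(\ii\xi)-\phi(\ii\xi)\big)\widehat\Xi(\tau^{-\alpha}\xi)\,d\xi .
\]
Part (i) now yields $\|\mathsf F^\tau-\mathsf F\|_\infty\le C\varrho_\tau$. In case (iii), Proposition~\ref{prop:ric}(b) and dominated convergence give the uniform limit $c_\varphi\mathsf F_1$. They also give $|\phi(\ii\xi)\psi_1(\ii\xi)/\xi|\le Ce^{-c|\xi|}$, so $\mathsf F_1$ is real analytic. It is not identically zero, by Proposition~\ref{prop:ric}(c). Hence $\mathsf C_1$ is real analytic and nonconstant.

\medskip\noindent\textit{Step 3: calls.}
We check that $\E e^{P_T}=1$. Let $T_n=\inf\{t:Y_t\ge n\}\wedge T$ and $\mathbb Q_n=e^{P_{T_n}}\cdot\PP$. Under $\mathbb Q_n$ and up to $T_n$, the process $M$ is a martingale $\widetilde M$ plus the nonpositive drift $\sqrt{\theta/2}\,(p_+-p_-)Y$. By \eqref{eq:limit},
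\[
Y_{T_n}\le C\Big(1+\sup_{t\le T_n}|\widetilde M_t|\Big).
\]
Doob's inequality then bounds $\E_{\mathbb Q_n}Y_{T_n}$ uniformly in $n$. Thus $\E e^{P_T}\ge\mathbb Q_n(T_n=T)\to1$, and the reverse inequality holds because $e^P$ is a supermartingale.

Put--call parity is therefore valid in both models, and
\[
\mathsf C^\tau(K)-\mathsf C(K)=\int_0^K(\mathsf F^\tau-\mathsf F)\big(\log(v/S_0)\big)\,dv .
\]
The remaining assertions follow from Step 2. \qed

\end{document}
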